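\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bB}{{\mathbf B}}

\begin{document}

\title[Hartogs triangles and Hilbert's inequality]{Hartogs triangles and Hilbert's inequality: a short proof of the sharp $L^p$ range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32A36}

\begin{abstract}
The theorem of Edholm and McNeal on $L^p$ boundedness of the Bergman projection of $\{|z_1|^\gamma<|z_2|<1\}$ is given a short, self-contained proof, for both rational and irrational $\gamma$. Boundedness is reduced to Hilbert's integral inequality by averaging over tori. Unboundedness is read off from a single Laurent coefficient.
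\end{abstract}

\maketitle

\section*{Introduction}

Given a real number $\gamma>0$, consider the power-generalized Hartogs triangle
\[
\h_\gamma=\left\{(z_1,z_2)\in\C^2: |z_1|^\gamma<|z_2|<1\right\}
\]
and its Bergman projection $\bB_\gamma$. Edholm and McNeal \cite{EM17} determined all $p\in(1,\infty)$ for which $\bB_\gamma$ is $L^p$ bounded. The aim of this note is to give a simpler proof of their result, which has two parts.

For rational $\gamma$, these exponents fill an open interval:

\begin{theorem}\label{T:rational}
Suppose $m$ and $n$ are coprime positive integers. Then $\bB_{m/n}$ maps $L^p(\h_{m/n})$ boundedly to $A^p(\h_{m/n})$ exactly when
\[
\frac{2m+2n}{m+n+1}<p<\frac{2m+2n}{m+n-1}.
\]
\end{theorem}

\noindent For all other $\gamma$, only the Hilbert space case survives:

\begin{theorem}\label{T:irrational}
Suppose $\gamma>0$ is irrational. Then $\bB_\gamma$ maps $L^p(\h_\gamma)$ boundedly to $A^p(\h_\gamma)$ exactly when $p=2$.
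\end{theorem}

The idea is to estimate the Bergman kernel in the mean over tori, instead of pointwise. In logarithmic coordinates $\h_{m/n}$ is a quadrant times a torus, up to a null set, and $\bB_{m/n}$ acts by convolution in the angles. So it is enough to know the $L^1$ norm of the kernel on each torus, and Parseval's identity bounds this norm by an elementary function (Section \ref{S:means}). What is left is a pair of operators on the half-line, with kernels
\[
\frac{e^{c(x-x')}}{\sinh(x+x')},\qquad c=1-\frac2p\quad\text{and}\quad c=(m+n)\Big(1-\frac2p\Big).
\]
When $|c|<1$, such a kernel is dominated by Hilbert's kernel $1/(x+x')$. The condition $|c|<1$ for the second value of $c$ is precisely the range in Theorem \ref{T:rational} (Section \ref{S:bounded}). The negative halves of both theorems come from one inequality for monomials (Sections \ref{S:unbounded} and \ref{S:irrational}).

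Several proofs precede this one. The case $\gamma=1$ is due to Chakrabarti and Zeytuncu \cite{CZ16}, and integer $\gamma$ was treated in \cite{EM16}. The argument of \cite{EM17} computes $m$ subkernels in closed form, bounds them pointwise, and applies Schur's test with an estimate of Forelli--Rudin type. It reaches irrational $\gamma$ by transferring monomials from Dirichlet approximants. Huo and Wick \cite{HW20} relate the rational case to weighted estimates on $\h_1$, and Fu \cite{Fu26} recovers it from the subkernel formulas and a more general Schur test. The closest work is that of Chen, Krantz and Yuan \cite{CKY20} and of Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM22}. The former lift the problem through the covering $(u,v)\mapsto(uv^n,v^m)$ and invoke the theory of $A_p^+$ weights. The latter obtain the sharp range on all monomial polyhedra from a transformation law for quotient domains and estimates on the polydisc. The proof below needs no transformation law, weight theory, Schur test or Forelli--Rudin estimate, and it does not assume $L^p$ boundedness on the disc. Beyond Laurent series and the basis expansion of the Bergman kernel, it uses Parseval's identity and the inequalities of H\"older and Minkowski.

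The individual ingredients have a history. The substitution in Proposition \ref{P:mean} is the covering of \cite{CKY20}, also used in \cite{KN26}. Identity \eqref{E:koebe}, derived here directly from the series, is what Bell's formula \cite{Bell82} gives for that covering. Young's inequality in one variable followed by a Hilbert-type operator in the other is a familiar route to the Bergman projection of the half-plane; see \cite{BBGNPR}. That monomials are the obstruction on $\h_\gamma$ was discovered in \cite{CZ16,EM16,EM17}, and the moment inequality of Proposition \ref{P:necessary} is of the kind used for radial weights in \cite{Dos04,Zey13}. Our contribution is to observe that the half-plane method applies directly on $\h_{m/n}$ and gives the sharp range.

\section{Notation}\label{S:notation}

Throughout, $1<p<\infty$, the conjugate exponent is $q$, and
\[
\tau=1-\frac2p .
\]
Thus $|\tau|<1$, and replacing $p$ by $q$ changes the sign of $\tau$. Write $\gamma=m/n$, where $m,n$ are coprime positive integers if $\gamma$ is rational, and $(m,n)=(\gamma,1)$ otherwise. Put $N=m+n$. The range in Theorem \ref{T:rational} is then
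\begin{equation}\label{E:range}
N|\tau|<1 .
\end{equation}

The subscript $\gamma$ will usually be dropped. Norms and inner products on $\h$ refer to Lebesgue measure $dV$, and $A^p$ is the space of holomorphic functions in $L^p$. If $\B$ is the Bergman kernel, then
\begin{equation}\label{E:B}
\bB f(z)=\int_\h\B(z,w)f(w)\,dV(w)
\end{equation}
for $f\in L^2$, and the same formula defines $\bB f$ whenever the integral converges. The symbols $\lesssim$ and $\approx$ conceal constants that depend only on $\gamma$ and $p$, unless stated otherwise.

Let $Q=(0,\infty)^2$, and give $\T^2=(\R/2\pi\Z)^2$ its Haar measure $d\theta$ of total mass one. For $\xi=(x,y)\in Q$ and $\theta\in\T^2$, set
\[
\Phi(\xi,\theta)=\left(e^{-x-ny+i\theta_1},\,e^{-my+i\theta_2}\right),\qquad \rho(\xi)=e^{-x-Ny}.
\]
The map $\Phi$ is a bijection of $Q\times\T^2$ onto $\h\setminus\{z_1=0\}$. In these coordinates $|z_1z_2|=\rho$ and $dV=4\pi^2m\,\rho^2\,d\xi\,d\theta$. Hence, if $M_p(f;\xi)$ denotes the $L^p(\T^2)$ norm of $f(\Phi(\xi,\cdot))$,
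\begin{equation}\label{E:polar}
\|f\|_p^p=4\pi^2m\int_Q M_p(f;\xi)^p\,\rho(\xi)^2\,d\xi .
\end{equation}
Finally, write $z\bar w=(z_1\bar w_1,z_2\bar w_2)$. This point lies in $\h$ whenever $z$ and $w$ do, and
\begin{equation}\label{E:product}
\Phi(\xi,\theta)\,\overline{\Phi(\xi',\theta')}=\Phi(\xi+\xi',\theta-\theta').
\end{equation}

\section{Averaging the Bergman kernel}\label{S:means}

\subsection{Integrable monomials}

Here $\gamma>0$ is arbitrary. For integers $a\ge1$ and $b$, let
\[
\phi_{a,b}(z)=z_1^{a-1}z_2^{b-1},\qquad k=k(a,b)=na+mb .
\]

\begin{lemma}\label{L:monomials}
The monomial $\phi_{a,b}$ lies in $L^p(\h)$ if and only if $k>N\tau$, and then
\[
\|\phi_{a,b}\|_p^p=\frac{4\pi^2m}{p^2(a-\tau)(k-N\tau)} .
\]
\end{lemma}

\begin{proof}
Since $|\phi_{a,b}|=\rho^{-1}e^{-ax-ky}$, the integrand in \eqref{E:polar} is $e^{-p(a-\tau)x-p(k-N\tau)y}$. Also $a-\tau>0$.
\end{proof}

The Reinhardt domain $\h$ meets $\{z_1=0\}$, so every holomorphic function on it has a locally uniformly convergent Laurent series $f=\sum c_{a,b}\phi_{a,b}$ with $a\geq1$; see \cite{JP08}. Parseval's identity on each torus gives $\|f\|_2^2=\sum\|c_{a,b}\phi_{a,b}\|_2^2$. The monomials with $k>0$ are therefore an orthogonal basis of $A^2$, and their squared norms are $\pi^2m/(ak)$. It follows that
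\begin{equation}\label{E:K}
\B(z,w)=K(z\bar w),\qquad K(\zeta)=\frac1{\pi^2m}\sum_{a\ge1,\ k(a,b)>0}ak\,\zeta_1^{a-1}\zeta_2^{b-1}.
\end{equation}

\subsection{The mean over a torus}

The next estimate is all we need to know about $K$.

\begin{proposition}\label{P:mean}
If $\gamma$ is rational, then for every $\xi=(x,y)\in Q$,
\[
M_1(K;\xi)\le\frac1{4\pi^2m\,\rho(\xi)\sinh x\,\sinh y}.
\]
\end{proposition}

\begin{proof}
Let $\kappa(u)=\sum_{a\ge1}au^a=u/(1-u)^2$ be the Koebe function. Parseval's identity for $1/(1-u)$ gives
\begin{equation}\label{E:parseval}
\frac1{2\pi}\int_0^{2\pi}\left|\kappa(e^{-x+is})\right|ds=\frac{e^{-x}}{1-e^{-2x}}=\frac1{2\sinh x}.
\end{equation}
Put $u=e^{-x+is}$, $v=e^{-y+it}$ and $\zeta=(uv^n,v^m)$, so that $\zeta_1^a\zeta_2^b=u^av^k$. In \eqref{E:K}, the pair $(a,k)$ runs once through the pairs of positive integers with $k\equiv na\pmod m$. With $\omega=e^{2\pi i/m}$, the average $\frac1m\sum_{j=0}^{m-1}\omega^{j(k-na)}$ is $1$ if this congruence holds and $0$ if it does not. Therefore
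\begin{equation}\label{E:koebe}
\pi^2m\,\zeta_1\zeta_2K(\zeta)=\frac1m\sum_{j=0}^{m-1}\kappa(\omega^{-jn}u)\,\kappa(\omega^jv).
\end{equation}
Take absolute values and average over $(s,t)\in\T^2$. We have $\zeta=\Phi(\xi,(s+nt,mt))$, and $(s,t)\mapsto(s+nt,mt)$ preserves Haar measure on $\T^2$. So the left side gives $\pi^2m\,\rho(\xi)M_1(K;\xi)$. By \eqref{E:parseval}, each of the $m$ products on the right has mean modulus $1/(4\sinh x\sinh y)$.
\end{proof}

\section{Rational exponents: $L^p$ boundedness}\label{S:bounded}

\subsection{An operator on the half-line}

The following lemma is a consequence of Hilbert's inequality \cite[Chapter IX]{HLP}, whose classical proof we include.

\begin{lemma}\label{L:hilbert}
If $|c|<1$, the operator
\[
T_cF(x)=\int_0^\infty\frac{e^{c(x-x')}}{\sinh(x+x')}\,F(x')\,dx'
\]
is bounded on $L^p(0,\infty)$.
\end{lemma}

\begin{proof}
The function $te^{|c|t}/\sinh t$ is bounded on $(0,\infty)$, say by $C$. Since $|x-x'|\le x+x'$,
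\[
|T_cF(x)|\le C\int_0^\infty\frac{|F(x')|}{x+x'}\,dx'=C\int_0^\infty\frac{|F(sx)|}{1+s}\,ds .
\]
The $L^p$ norm of $x\mapsto F(sx)$ is $s^{-1/p}\|F\|_p$. Minkowski's inequality now gives
\[
\|T_cF\|_p\le C\,\|F\|_p\int_0^\infty\frac{s^{-1/p}}{1+s}\,ds,
\]
and the integral is finite.
\end{proof}

\subsection{Mapping properties of the projection}

\begin{proposition}\label{P:sufficient}
If $\gamma$ is rational and $N|\tau|<1$, then $\bB$ maps $L^p(\h)$ boundedly to $A^p(\h)$.
\end{proposition}

\begin{proof}
Given $f\in L^p$, let $g(z)=\int_\h|K(z\bar w)|\,|f(w)|\,dV(w)$. By \eqref{E:product}, the angular part of this integral is a convolution on $\T^2$. Minkowski's inequality, in $\xi'$ and then for the convolution, gives
\[
M_p(g;\xi)\le4\pi^2m\int_QM_1(K;\xi+\xi')\,M_p(f;\xi')\,\rho(\xi')^2\,d\xi' .
\]
Set $F=\rho^{2/p}M_p(f;\cdot)$ and $G=\rho^{2/p}M_p(g;\cdot)$, and insert Proposition \ref{P:mean}. Since $\rho(\xi+\xi')=\rho(\xi)\rho(\xi')$, the powers of $\rho$ combine to $(\rho(\xi')/\rho(\xi))^{\tau}$. That is,
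\begin{equation}\label{E:main}
G(x,y)\le\int_0^\infty\!\!\int_0^\infty\frac{e^{\tau(x-x')}}{\sinh(x+x')}\cdot\frac{e^{N\tau(y-y')}}{\sinh(y+y')}\,F(x',y')\,dx'\,dy' .
\end{equation}
The right side is $T_\tau$ applied in the first variable and $T_{N\tau}$ in the second. Lemma \ref{L:hilbert} and Tonelli's theorem yield $\|G\|_{L^p(Q)}\lesssim\|F\|_{L^p(Q)}$. By \eqref{E:polar}, this says that $\|g\|_p\lesssim\|f\|_p$.

Since $|\bB f|\le g$, it only remains to see that $\bB f$ is defined everywhere and holomorphic. If $E\subset\h$ is compact, the mean value property gives $\sup_{z\in E}|\B(z,w)|\le C_E\|\B(\cdot,w)\|_1$. Multiplied by $|f(w)|$, the right side has integral $C_E\|g\|_1<\infty$. So the integrand of \eqref{E:B} is holomorphic in $z$ and has an integrable majorant on each compact set, which proves both claims.
\end{proof}

\section{Rational exponents: failure of $L^p$ boundedness}\label{S:unbounded}

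We begin with a necessary condition that holds for every $\gamma>0$.

\begin{proposition}\label{P:necessary}
Suppose $\|\bB f\|_p\le C\|f\|_p$ for all $f\in L^\infty(\h)$. Then each $\phi=\phi_{a,b}$ with $k>0$ satisfies
\[
\|\phi\|_p\,\|\phi\|_q\le C\,\|\phi\|_2^2 .
\]
In particular, $k>N|\tau|$.
\end{proposition}

\begin{proof}
Let $f\in L^\infty$. The coefficient of $\phi$ in the Laurent series of $\bB f$ is $c=\langle f,\phi\rangle/\|\phi\|_2^2$. On each torus, $|c\phi|$ is the modulus of a Fourier coefficient of $\bB f$, so $M_p(c\phi;\xi)\le M_p(\bB f;\xi)$. Integrating by means of \eqref{E:polar},
\[
|\langle f,\phi\rangle|\,\|\phi\|_p\le\|\phi\|_2^2\,\|\bB f\|_p\le C\,\|\phi\|_2^2\,\|f\|_p .
\]
Take the supremum over bounded $f$ with $\|f\|_p=1$. The converse of H\"older's inequality gives the stated estimate. Thus $\phi\in L^p\cap L^q$, and Lemma \ref{L:monomials} gives $k>N\tau$ and $k>-N\tau$.
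\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rational}]
Proposition \ref{P:sufficient} shows that \eqref{E:range} is sufficient. Conversely, as $m$ and $n$ are coprime, there are integers with $na+mb=1$. Adding a multiple of $(m,-n)$ to $(a,b)$, we may assume $a\ge1$. If $\bB$ is $L^p$ bounded, Proposition \ref{P:necessary} with $k=1$ gives \eqref{E:range}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{P:necessary} also works for $p=1$ and $p=\infty$. It rules these exponents out for every $\gamma$, because $\phi_{1,0}=1/z_2$ belongs to $A^2$ and is unbounded.
\end{remark}

\begin{remark}
The two halves of the argument agree up to an absolute constant. Put $\Lambda(c)=(1-c)^{-1/p}(1+c)^{-1/q}$, which is at least $\frac12$ for $|c|<1$. If $N|\tau|<1$, then
\[
\|\bB_{m/n}\|_{L^p\to L^p}\approx\Lambda(N\tau),
\]
with constants independent of $m$, $n$ and $p$. To see this, note that $N\ge2$ forces $|\tau|<\frac12$, so $\frac43<p,q<4$ and $a\pm\tau\approx a$. The lower bound then follows from Proposition \ref{P:necessary} and Lemma \ref{L:monomials} with $k=1$. For the upper bound, $1/\sinh t\le e^{-t}(2+1/t)$ shows that the kernel of $T_c$ is at most $(x+x')^{-1}+2e^{-(1-c)x}e^{-(1+c)x'}$. Hence $\|T_c\|\lesssim\Lambda(c)$, by the inequalities of Hilbert and H\"older. Now use \eqref{E:main} and $\Lambda(\tau)\le2$.
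\end{remark}

\section{Irrational exponents: only $p=2$}\label{S:irrational}

Proposition \ref{P:necessary} applies here as it stands. The difference is that $k$ now takes arbitrarily small positive values.

\begin{proof}[Proof of Theorem \ref{T:irrational}]
An orthogonal projection is bounded on $L^2$. Conversely, suppose $\bB$ is $L^p$ bounded, and let $0<\epsilon<1$. By the pigeonhole principle, some positive integer multiple of $1/\gamma$ lies at a distance $\eta<\epsilon$ from $\Z$, and $\eta>0$ because $\gamma$ is irrational. Its successive multiples travel around $\R/\Z$ in steps of length $\eta$, so one of them falls in $(0,\epsilon)$. Thus there are integers $a\ge1$ and $b$ with $0<a/\gamma+b<\epsilon$, that is, $0<k(a,b)<\gamma\epsilon$. Proposition \ref{P:necessary} gives $N|\tau|<\gamma\epsilon$. As $\epsilon$ was arbitrary, $\tau=0$ and $p=2$.
\end{proof}

\end{document}
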